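\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sN}{\mathsf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}

\title{A sharp criterion for the homogenization of\\ random semi-linear advection equations}
\author{Claude}
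\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semi-linear advection equation with an incompressible Gaussian velocity field, in the diffusive scaling. Gu, Komorowski and Ryzhik showed that if the field has a spectral gap, then the solution converges in law to a random diffeomorphism applied to a Brownian functional. We replace the gap by a necessary and sufficient condition. Let $\mu(dk,d\alpha)$ be the energy of the modes with wave vector $k$ and relaxation rate $\alpha$, and suppose that the field is not completely frozen. If $\int(\alpha+|k|^2)^{-1}d\mu<\infty$, the equation homogenizes. Otherwise its characteristics escape to infinity. There is no molecular diffusion in the equation: the term $|k|^2$ is produced by the flow itself.
\end{abstract}

\section{Introduction}

This paper concerns the limit as $\eps\to0$ of the terminal value problem
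\begin{equation}\label{main}
\begin{aligned}
&\partial_tu_\eps+\frac1\eps V\Big(\frac t{\eps^2},\frac x\eps\Big)\cdot\nabla_xu_\eps
=\Big(\frac1\eps f+g\Big)\Big(t,x,u_\eps,V\Big(\frac t{\eps^2},\frac x\eps+\cdot\Big)\Big),\\
&u_\eps(T,x)=u_0(x),\qquad t<T,\quad x\in\R^d,\quad d\ge2.
\end{aligned}
\end{equation}
The unknown takes values in $\R^\nu$. The field $V$ is stationary, centered, Gaussian and divergence free, and $f$ has mean zero. We think of $V$ as a superposition of modes with wave vector $k$ and time correlation $e^{-\alpha|t|}$, and denote by $\mu(dk,d\alpha)$ the distribution of energy among them.

When $f=g=0$, the question is whether a passive tracer
\begin{equation}\label{char}
\frac{d}{ds}X^{t,x}_\eps(s)=\frac1\eps V\Big(\frac s{\eps^2},\frac{X^{t,x}_\eps(s)}\eps\Big),\qquad X_\eps^{t,x}(t)=x,
\end{equation}
converges to a Brownian motion. This is classical under the spectral gap assumption $\alpha\ge\alpha_*>0$, see \cite{CX,FK99,Kor}. Extensions to non-Markovian and to locally stationary fields, still mixing in time, are in \cite{Ch,CK}. Gu, Komorowski and Ryzhik \cite{GKR} treated \eqref{main} for Markovian fields with a gap, bounded rates and a compactly supported spectrum, with $\nu=1$ and bounded nonlinearities. They proved that $u_\eps(t,x)$ converges in law to the image of the linear limit under a random diffeomorphism, and that the limits at distinct points are independent.

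Most of what is known without a gap concerns a tracer that is also subject to molecular diffusion. It is then diffusive if the field has a stationary stream matrix \cite{Oe,FK99}, or if $\int\alpha^{-1}d\mu<\infty$, see \cite{FK02,KO03} and \cite[Chapter 12]{KLO}. Superdiffusive bounds are proved in \cite{KO02,TV,FW}. These proofs of diffusivity control spatial gradients by the Dirichlet form, which requires either molecular diffusion or a lower bound on the rates such as $\alpha\ge c|k|^2$. For power law spectra, Fannjiang \cite{Fa} predicted the diffusive region on heuristic grounds.

We show that, with no molecular diffusion and no lower bound on the rates, the behavior of \eqref{main} is decided by the number
\begin{equation}\label{I}
I:=\int\frac{\mu(dk,d\alpha)}{\alpha+|k|^2}.
\end{equation}
We only need some part of the field, however weak, to depend on time. If $I<\infty$, the conclusions of \cite{GKR} hold, also for systems and for nonlinearities that are unbounded in $V$ (Theorem \ref{t:semi}). If $I=\infty$, even the linear problem has no Brownian limit (Theorem \ref{t:lin}). Our decorrelation condition on $f$ is also necessary when $f$ is a polynomial functional of the field (Theorem \ref{t:sharp}). To our knowledge the criterion is new already for \eqref{char}. For power laws it gives exactly the region predicted in \cite{Fa}.

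The proof has two main ingredients. The first, in Section \ref{s:env}, is a bound on the spatial increments of a function in terms of the generator of the environment process. It comes from a H\"ormander type commutator and is akin to the Poincar\'e inequalities of kinetic theory \cite{AAMN}. It takes the place of molecular diffusion, and shows that approximate correctors grow sublinearly in space. The second, in Section \ref{s:lin}, replaces the sector condition. Sublinearity forces the error in the martingale approximation to be almost the same for different particles, whereas their martingales are almost orthogonal. Together with the forward-backward decomposition of \cite{LZ}, this shows that the error is negligible. In Section \ref{s:semi} we pass to the nonlinear equation by rough path methods, following the approach of \cite{KM,DOP}. The converse statements are proved in Section \ref{s:conv}. Section \ref{s:res} contains the precise results and Section \ref{s:pre} the Gaussian preliminaries.

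\section{Main results}\label{s:res}

\subsection{Gaussian incompressible vector fields}

Let $\mu$ be a finite measure on $\R^d\times[0,\infty)$, invariant under $k\mapsto-k$. The field $V$ has the covariance
\begin{equation}\label{cov}
\E[V_i(t,x)V_j(0,0)]=\int e^{ik\cdot x-\alpha|t|}\,\Gamma_{ij}(k)\,\mu(dk,d\alpha),\qquad \Gamma_{ij}(k)=\delta_{ij}-\frac{k_ik_j}{|k|^2}.
\end{equation}
Throughout the paper we assume:
\begin{itemize}
\item[(A1)] the $k$-marginal of $\mu$ is absolutely continuous, and $\int|k|^3d\mu<\infty$;
\item[(A2)] $\mu(\alpha>0)>0$.
\end{itemize}
The model of \cite{GKR} is $\mu=\sigma(k)\,dk\,\delta_{\alpha(k)}(d\alpha)$, with $\sigma$ compactly supported and $0<\alpha_*\le\alpha(k)\le A_*$. Formula \eqref{cov} also covers non-Markovian fields with arbitrarily slow decay in time, and the sum of a frozen field and a small time dependent one. Assumption (A2) cannot be dropped: a frozen planar flow traps the particle near an extremum of the stream function with positive probability.

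Let $V^a$ be the part of $V$ made of the modes with $\alpha\le a$. Thus the covariance of $V^a$ and $V^{a'}$ is \eqref{cov} with the integral restricted to $\alpha\le a\wedge a'$, and $V^\infty=V$. The \emph{state} of the field is $V_t:=(V^a(t,\cdot))_{a\in\mathbb Q_+\cup\{\infty\}}$. It takes values in a countable product $\mathcal E$ of copies of $C^1(\R^d;\R^d)$, and we choose a version that is measurable in $t$. If $\alpha$ is a function of $k$, the state carries the same information as $V(t,\cdot)$. We denote by $\pi$ the law of $V_t$, by $\tau_x$ the spatial shift on $\mathcal E$, and by $v$ the velocity at the origin, so that $V(t,x)=v(\tau_xV_t)$. The last argument of $f$ and $g$ in \eqref{main} is understood as $\tau_{x/\eps}V_{t/\eps^2}$. The terminal condition $u_0$ is continuous, and \eqref{main} is solved along the characteristics.

\subsection{The linear case}

For $f=g=0$ we have $u_\eps(t,x)=u_0(X_\eps^{t,x}(T))$.

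\begin{theorem}\label{t:lin}
(i) Suppose that $I<\infty$, and let $x_1,\dots,x_N$ be distinct. Then the processes $X^{t,x_j}_\eps$ converge jointly in law, over $C([t,T];\R^{dN})$, to independent Brownian motions started at $x_j$. Their common covariance matrix is positive definite.

(ii) Suppose that $I=\infty$. Then for every $x\in\R^d$ and $K,T>0$,
\[
\lim_{\eps\to0}\int_0^T\PP\big[|X^{t,x}_\eps(T)|\le K\big]dt=0.
\]
In particular, $\int_0^T\E|u_\eps(t,x)|dt\to0$ if $f=g=0$ and $u_0$ vanishes at infinity.
\end{theorem}

For example, let $\sigma(k)=|k|^{2-d-2a}1_{|k|\le1}$ and $\alpha(k)=|k|^{2b}$, with $a<1$ and $b\ge0$. Then $I<\infty$ if and only if $a+b<1$ or $a<0$. This is Regime I of \cite{Fa}. Only the line $b=0$ has a spectral gap.

\subsection{The semi-linear case}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2(\pi)$. A centered $F\in L^2(\pi)$ has a Wiener chaos expansion with symmetric kernels $F_n(k_1,\alpha_1,\dots,k_n,\alpha_n)$, normalized so that $\|F\|^2=\sum_{n\ge1}\int|F_n|^2d\mu^{\otimes n}$. Let $\HH$ be the Hilbert space of centered $F$ for which
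\begin{equation}\label{H}
\|F\|_\HH^2:=\|F\|^2+\sum_{n\ge1}\int\frac{|F_n|^2\,d\mu^{\otimes n}}{\alpha_1+\dots+\alpha_n+n^{-2}(|k_1+\dots+k_n|^2\wedge1)}<\infty.
\end{equation}
If there is a spectral gap, $\HH$ contains every centered function in $L^2(\pi)$. In general, $I<\infty$ says precisely that $v_1,\dots,v_d\in\HH$.

The effective coefficients involve the \emph{environment process} $\eta_s:=\tau_{X_s}V_s$, where $X_s$ solves \eqref{char} with $\eps=1$ and $X_0=0$.

\begin{proposition}\label{p:coef}
Suppose that $I<\infty$. For $F,F'\in\HH$ the limit
\[
\fc(F,F'):=\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda s}\,\E[F(\eta_0)F'(\eta_s)]ds
\]
exists and defines a bounded bilinear form on $\HH$. The form $\fa(F,F'):=\fc(F,F')+\fc(F',F)$ is non-negative, and $[\fa(v_i,v_j)]$ is the covariance matrix in Theorem \ref{t:lin}.
\end{proposition}

The nonlinearities $f(y,w)$ and $g(y,w)$ are Borel functions of $y=(t,x,u)\in\R^{1+d+\nu}$ and $w\in\mathcal E$, continuous in $y$. We assume:
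\begin{itemize}
\item[(F)] for an integer $m>2+(1+d+\nu)/2$, the maps $y\mapsto f(y,\cdot)\in\HH^\nu$ and $y\mapsto g(y,\cdot)\in L^2(\pi)^\nu$ are bounded together with their derivatives up to order $m$, and $\sup_y(|f|+|g|)\in L^1(\pi)$.
\end{itemize}
Let $\fs^{t,x}_{s,\eps}(u)$ be the solution at time $s$ of
\begin{equation}\label{Ueps}
\dot U(s)=(\eps^{-1}f+g)\big(s,X_\eps^{t,x}(s),U(s),\tau_{X^{t,x}_\eps(s)/\eps}V_{s/\eps^2}\big),\qquad U(t)=u.
\end{equation}
Then $u_\eps(t,x)=(\fs^{t,x}_{T,\eps})^{-1}(u_0(X^{t,x}_\eps(T)))$.

To describe the limit, let $B_s(F)$ be a family of Brownian motions, jointly Gaussian and linear in $F\in\HH$, with $\E[B_s(F)B_{s'}(F')]=(s\wedge s')\fa(F,F')$. Consider the It\^o system
\begin{equation}\label{sde}
\begin{aligned}
X^{t,x}(s)&=x+B_s(v)-B_t(v),\\
U(s)&=u+\int_t^sb(r,X^{t,x}(r),U(r))dr+\int_t^sdB_r\big(f(r,X^{t,x}(r),U(r),\cdot)\big),
\end{aligned}
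\end{equation}
where the stochastic integral is defined by expanding $f$ in an $\fa$-orthonormal basis, and
\begin{equation}\label{b}
b:=\int g\,d\pi+\sum_{j=1}^d\fc(v_j,\partial_{x_j}f)+\sum_{i=1}^\nu\fc(f_i,\partial_{u_i}f).
\end{equation}
By (F), the local characteristics of \eqref{sde} have at least three bounded derivatives. Hence $\fs_s^{t,x}(u):=U(s)$ has a version that is a diffeomorphism of $\R^\nu$ for each $s$ and is jointly continuous in $(s,u)$, see \cite[Sections 4.5, 4.6]{Ku}.

\begin{theorem}\label{t:semi}
Suppose that $I<\infty$ and that (F) holds.

(i) For fixed $t<T$ and $x$, the pair $(X_\eps^{t,x},\fs^{t,x}_{\cdot,\eps})$ converges in law to $(X^{t,x},\fs^{t,x}_\cdot)$, in the topology of locally uniform convergence. Jointly with it, $u_\eps(t,x)$ converges in law to
\[
\mathscr U(t,x):=(\fs^{t,x}_T)^{-1}\big(u_0(X^{t,x}(T))\big).
\]

(ii) For distinct $x_1,\dots,x_N$ these convergences hold jointly, and the limits are driven by independent copies of $B$.
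\end{theorem}

The cases $N=1,2$ and dominated convergence give the following.

\begin{corollary}
Under the same assumptions, for $\Phi\in C_b(\R^\nu)$ and $\varphi\in L^1(\R^d)$, the integral $\int\Phi(u_\eps(t,x))\varphi(x)dx$ converges in mean square to $\int\E[\Phi(\mathscr U(t,x))]\varphi(x)dx$.
\end{corollary}

The space $\HH$ cannot be enlarged within the polynomials.

\begin{theorem}\label{t:sharp}
Suppose that $I<\infty$, $\nu=1$, $g=0$ and $f=F(w)$, where $F\in L^2(\pi)$ is centered and has a finite chaos expansion. If $F\notin\HH$, then $\int_0^T\PP[|u_\eps(t,x)|\le K]dt\to0$ for every $x$ and $K$.
\end{theorem}

{\bf Remark.} With a spectral gap, \eqref{b} is the drift found in \cite{GKR}. For $\nu=1$ and a single value of $u$, one can rewrite \eqref{sde} with $d+1$ Brownian motions, as is done there. The joint law for several values of $u$ requires, in general, the whole family $B$. Condition (F) is weaker than that of \cite{GKR} in the variable $w$, but it asks for more derivatives in the slow variables: $m>3+d/2$ for $\nu=1$, against $m>(d+1)/2$. We have not optimized $m$, and we do not identify the anomalous limits when $I=\infty$.

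\section{Preliminaries on the Gaussian field}\label{s:pre}

The facts in this section are standard, see \cite{Ja}. Let $H$ be the real Hilbert space of $h\in L^2(\mu;\mathbb C^d)$ with $h(-k,\alpha)=\overline{h(k,\alpha)}$ and $k\cdot h=0$, and put $\gamma_j:=\Gamma(k)e_j$. There is an isometry $W$ of $H$ onto the first chaos of $L^2(\pi)$ that sends $e^{ik\cdot x}1_{\alpha\le a}\gamma_j$ to $V^a_j(0,x)$. In particular, $v_j=W(\gamma_j)$. The shifts $T_xF:=F\circ\tau_x$ satisfy $T_xW(h)=W(e^{ik\cdot x}h)$. By (A1), only constants are invariant under all shifts.

We use the commuting operators $\sN$, $S$ and $D=(D_1,\dots,D_d)$ that multiply the kernel $F_n$ by
\[
n,\qquad \alpha_1+\dots+\alpha_n,\qquad i(k_1+\dots+k_n),
\]
respectively. The $D_j$ generate the shifts, $|D|^2:=-\sum_jD_j^2$, and $\sum_jD_jv_j=0$. The weight in \eqref{H} is $[S+\sN^{-2}(|D|^2\wedge1)]^{-1}$. The projection $\mathfrak p_n$ onto the $n$-th chaos is bounded from $L^{3/2}(\pi)$ to $L^2(\pi)$, by hypercontractivity. The semigroups $e^{-tS}$ and $e^{-t\sN}$ are Markovian, so they contract every $L^q(\pi)$.

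Let $H_0\subset H$ consist of the functions with bounded support, and let $\cP$ be the algebra of polynomials in the $W(h)$, $h\in H_0$. It is invariant under $T_x$, $\sN$, $S$ and $D$, and is dense in the joint graph norm of any finite set of monomials in $\sN,S,D$.

Let $\cD$ be the Malliavin derivative, $\partial_hG:=\la\cD G,h\ra_H$, and $\partial_h^*=W(h)-\partial_h$ its adjoint. The operators $\partial_h$ and $\partial_h^*$ lower and raise the degree by one, and
\begin{equation}\label{number}
\|\partial_hG\|+\|\partial_h^*G\|\le2\|h\|_H\|(\sN+1)^{1/2}G\|.
\end{equation}
For $h\in H_0$ we have, on polynomials,
\begin{equation}\label{ccr}
[\partial_h,S]=\partial_{\alpha h},\quad[\partial_h,D_l]=-\partial_{ik_lh},\quad[\partial_h,v_l]=\la h,\gamma_l\ra_H,\quad e^{-S}\partial_h=\partial_{e^\alpha h}e^{-S}.
\end{equation}
Set
\[
\|G\|_1^2:=\la SG,G\ra=\int\|\alpha^{1/2}\cD G\|_H^2d\pi,\qquad\|F\|_{-1}^2:=\la F,S^{-1}F\ra\in[0,\infty].
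\]
Let $\HH_1$ be the completion of $\cP$ in $\|\cdot\|_1$, modulo null elements. If $F\in L^2(\pi)$ and $\|F\|_{-1}<\infty$, then $\phi=S^{-1}F$ is an element of $\HH_1$ with $\|\phi\|_1=\|F\|_{-1}$ and $\la F,G\ra=\la\phi,G\ra_1$. We call $h\in H_0$ \emph{fast} if $\alpha$ is bounded away from zero on its support. For such $h$, the Cauchy--Schwarz inequality and duality give
\begin{equation}\label{fast}
\|\partial_hG\|\le C_h\|G\|_1,\qquad\|\partial_h^*G\|_{-1}\le C_h\|G\|.
\end{equation}

The process $V_t$ is a stationary, reversible Ornstein--Uhlenbeck process with semigroup $e^{-tS}$. For $h\in H_0$, the process $W(h)(V_t)+\int_0^tW(\alpha h)(V_s)ds$ is a continuous martingale. The bracket of two such martingales is $2t\la\alpha h,h'\ra_H$.

\section{The environment process}\label{s:env}

Nothing in this section requires $I<\infty$.

\subsection{The generator and the It\^o formula}

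By (A1) and Kolmogorov's criterion, the $C^1$ norm of $V(t,\cdot)$ on a unit ball has all moments. By stationarity, $\sup_x|V(t,x)|/(1+|x|)$ is then integrable. Hence $\dot X_t^x=V(t,X_t^x)$, $X_0^x=x$, defines a global flow, which preserves the Lebesgue measure. Put $\eta^x_t:=\tau_{X^x_t}V_t$. The law of $(\eta^x,X^x-x)$ does not depend on $x$, and we omit the superscript when $x=0$.

Recall why the field seen from the point $(t,X_t)$ has the same law as $V$. Let $\theta_{t,x}$ be the space-time shift, $\Phi\ge0$ a functional and $\varphi$ a probability density. The substitution $z=X_t^x$, followed by a shift, gives
\[
\E\Phi(\theta_{t,X_t}V)=\E\int\varphi(x)\Phi(\theta_{t,X^x_t}V)dx=\E\int\varphi(z+X_{-t})\Phi(V)dz=\E\Phi(V).
\]
So $\eta$ is stationary with marginal $\pi$. It is Markovian because the dynamics of $V_t$ commutes with the shifts. Since $V_t$ is reversible, the reversed process $(\eta_{T-s})_{s\le T}$ has the law of the environment process of the equation $\dot X=-V(s,X)$. All arguments below apply to it, with $-v$ in place of $v$.

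Let $\cL$ be the generator of $\eta$ in $L^2(\pi)$, and $A:=\sum_lv_lD_l$. For $G\in\cP$, the field $G(\tau_xV_t)$ is a semimartingale that is smooth in $x$. The It\^o--Wentzell formula shows that $\cP\subset\Dom(\cL)\cap\Dom(\cL^*)$, with
\[
\cL G=-SG+AG,\qquad\cL^*G=-SG-AG.
\]
It also shows that
\begin{equation}\label{ito}
M^x_t(G):=G(\eta_t^x)-G(\eta_0^x)-\int_0^t\cL G(\eta_s^x)ds
\end{equation}
are continuous martingales in the filtration of $V$, with brackets
\begin{equation}\label{bracket}
[M^x(G),M^y(G')]_t=2\int_0^t\big\la\alpha\,e^{ik\cdot(X_s^x-X_s^y)}\cD G(\eta_s^x),\cD G'(\eta_s^y)\big\ra_Hds.
\end{equation}
In particular, $\E M_t(G)^2=2t\|G\|_1^2$, so $M^x(\Theta)$ is defined by continuity for all $\Theta\in\HH_1$. For $G,G'\in\cP$, the derivatives take values in a finite dimensional subspace of $H_0$. By (A1) and the Riemann--Lebesgue lemma,
\begin{equation}\label{far}
\Big|\frac d{ds}[M^x(G),M^y(G')]_s\Big|\le\varrho(X^x_s-X^y_s)\,q(\eta_s^x)\,q(\eta^y_s),
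\end{equation}
where $\varrho$ is bounded and vanishes at infinity, and $q$ has all moments.

\begin{lemma}\label{l:core}
The space $\cP$ is a core of $\cL$. Consequently, for $G\in\Dom(\cL)$ we have $\|G\|_1^2=-\la\cL G,G\ra$, and \eqref{ito} holds.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closure of $\cP$ in the graph norm of $\cL$. Suppose first that $G\in\Dom(S)$ and that $G$ and $DG$ are bounded. By \eqref{number}, the norm $\|G\|+\|SG\|+\|\sN DG\|$ dominates the graph norm, so $e^{-r\sN}G\in\mathcal C$ for $r>0$. As $r\to0$, we have $Se^{-r\sN}G\to SG$ in $L^2$ and $De^{-r\sN}G\to DG$ in $L^4$. Thus $G\in\mathcal C$ and $\cL G=-SG+AG$.

Now let $G=(1-\cL)^{-1}F$ with $F$ bounded, so that $G$ is bounded. We use the commutator argument of \cite{DL}. Put $G_\delta=\int\rho_\delta(y)T_yG\,dy$, where $\rho_\delta$ is a standard mollifier. Both $G_\delta$ and $DG_\delta$ are bounded. For $\psi\in\cP$, the formula for $\cL^*T_{-y}\psi$ gives
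\[
\la T_yG,-S\psi\ra=\la T_y\cL G,\psi\ra+\sum_l\la T_y(v_lG),D_l\psi\ra.
\]
Integrating against $\rho_\delta$, we see that $G_\delta\in\Dom(S)$. Hence $G_\delta\in\mathcal C$, and
\[
\cL G_\delta=\int\rho_\delta(y)T_y\cL G\,dy+\int\nabla\rho_\delta(y)\cdot(T_yv-v)\,T_yG\,dy.
\]
This is bounded in $L^2$ as $\delta\to0$, because $\|T_yv-v\|\le C|y|$. A closed graph is weakly closed, so $G\in\mathcal C$. The closed subspace $(1-\cL)\mathcal C$ therefore contains all bounded functions, and $\mathcal C=\Dom(\cL)$.
\end{proof}

\subsection{An eddy diffusivity estimate}

By (A2), the set $E=\{|k|\le n_0,\ 1/n_0\le\alpha\le n_0\}$ has positive measure for a large $n_0$. The matrix $Q=\int_E\Gamma\,d\mu$ is positive definite, since for $\zeta\ne0$ the vector $\Gamma(k)\zeta$ vanishes only on a line. The functions $h_j:=1_E\Gamma Q^{-1}e_j$ are fast, and $\la h_j,\gamma_l\ra_H=\delta_{jl}$. From \eqref{ccr} we obtain the basic identity
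\begin{equation}\label{comm}
D_jG=\partial_{h_j}\cL G-\cL\partial_{h_j}G+\partial_{\alpha h_j}G+\sum_lv_l\,\partial_{ik_lh_j}G,\qquad G\in\cP.
\end{equation}
Taking the mean and using \eqref{fast}, we get in particular
\begin{equation}\label{nondeg}
|\la W(h_j),\cL G\ra|\le C\|G\|_1,\qquad G\in\Dom(\cL).
\end{equation}
We write $\cN(G):=\|G\|_1+\|\cL G\|$.

\begin{proposition}\label{p:eddy}
For all $G\in\Dom(\cL)$ and $y\in\R^d$,
\begin{equation}\label{eddy}
\|T_yG-G\|_{L^{3/2}(\pi)}\le C(1+|y|)\,\cN(G).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:core} and the triangle inequality, we may assume that $G\in\cP$ and $|y|\le1$. Put $P=e^{-S}$. Since $\|G-PG\|\le\|G\|_1$, it suffices to bound $T_yPG-PG$.

Let $G_j=\partial_{h_j}G$. By incompressibility, $\cL G_j=-SG_j+\sum_lD_l(v_lG_j)$. Applying $P$ to \eqref{comm}, we find that $D_jPG=\Xi_j+\sum_lD_l\Xi_{jl}$, where
\[
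\Xi_j=\partial_{e^\alpha h_j}P\cL G+SPG_j+P\partial_{\alpha h_j}G+\sum_lP(v_l\,\partial_{ik_lh_j}G),\qquad\Xi_{jl}=-P(v_lG_j).
\]
All directions of differentiation here are fast. We also have $\|PF\|_1\le\|F\|$, $\|SPF\|\le\|F\|$ and $\|v_lF\|_{L^{3/2}}\le\|v_l\|_{L^6}\|F\|$. Thus \eqref{fast} shows that $\Xi_j$ and $\Xi_{jl}$ have $L^{3/2}(\pi)$ norms at most $C\cN(G)$.

Let $O$ be the ball of radius $2$ about the origin. Ne\v cas' inequality, which is the dual form of \cite[Theorem III.3.1]{Ga}, states the following. If $\psi\in L^{3/2}(O)$ has the mean $\bar\psi$, and $\partial_j\psi=\xi_j+\sum_l\partial_l\xi_{jl}$ in the sense of distributions, then
\[
\|\psi-\bar\psi\|_{L^{3/2}(O)}\le C\sum_j\|\xi_j\|_{L^{3/2}(O)}+C\sum_{j,l}\|\xi_{jl}\|_{L^{3/2}(O)}.
\]
Apply it, for $\pi$-almost every $w$, to $\psi(x)=PG(\tau_xw)$, with $\xi_j(x)=\Xi_j(\tau_xw)$ and $\xi_{jl}(x)=\Xi_{jl}(\tau_xw)$. Raising to the power $3/2$ and integrating in $w$ gives
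\[
\int_{|x|\le1}\|T_{x+y}PG-T_xPG\|_{L^{3/2}(\pi)}^{3/2}dx\le C\cN(G)^{3/2}.
\]
The integrand does not depend on $x$, and \eqref{eddy} follows.
\end{proof}

\begin{corollary}\label{c:erg}
The process $\eta$ is ergodic. If $F$ is centered and of degree at most $n$, then
\begin{equation}\label{dual}
|\la G,F\ra|\le C_n\,\cN(G)\|F\|_\HH,\qquad G\in\Dom(\cL).
\end{equation}
\end{corollary}

\begin{proof}
If $\cL G=0$, then $\cN(G)=0$, so $G$ is shift invariant and hence constant. Next, \eqref{eddy} gives $\|(T_y-1)\mathfrak p_nG\|\le C_n\cN(G)$ for $|y|\le1$. Averaging the square over $y$, we get $\|(|D|\wedge1)\mathfrak p_nG\|\le C_n\cN(G)$. Together with $\|\mathfrak p_nG\|_1\le\|G\|_1$, this implies \eqref{dual}.
\end{proof}

\subsection{Decomposition of the observables}

The adjoint of the commutator identity turns a spatial divergence into an element of the range of $\cL$, up to an error with a finite $\|\cdot\|_{-1}$ norm.

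\begin{lemma}\label{l:dec}
Every $F\in\HH$ can be written as $F=F_0-\cL G$, with $G\in\Dom(\cL)$ and
\[
\|F_0\|+\|F_0\|_{-1}+\|G\|+\|\cL G\|\le C\|F\|_\HH.
\]
\end{lemma}

\begin{proof}
Write \eqref{comm} for $\cL^*$, that is, with $-v$ in place of $v$, and take adjoints. For $\psi\in\cP$ this gives
\[
D_j\psi=\cL\partial_{h_j}^*\psi+r_j(\psi),\qquad r_j(\psi):=-\partial_{h_j}^*\cL\psi+\partial^*_{\alpha h_j}\psi-\sum_l\partial^*_{ik_lh_j}(v_l\psi).
\]
By \eqref{number} and \eqref{fast}, for centered $\psi$ we have
\[
\|\partial_{h_j}^*\psi\|+\|r_j(\psi)\|+\|r_j(\psi)\|_{-1}\le C\big(\|\sN\psi\|+\|\sN S\psi\|+\|\sN D\psi\|\big).
\]
As $\cL$ is closed, the identity and the bound extend to all centered $\psi$ for which the right side is finite.

Let $\Pi$ be the spectral projection onto $\{S\le\sN^{-2}(|D|^2\wedge1)\}$. Then $\|(1-\Pi)F\|_{-1}^2\le2\|F\|_\HH^2$. The functions $\psi_j=-D_j|D|^{-2}\Pi F$ satisfy $\sum_jD_j\psi_j=\Pi F$. On the range of $\Pi$ we have $S\le1$, and the weight in \eqref{H} is at least $\frac12\sN^2/(|D|^2\wedge1)$. Hence $\|\sN\psi_j\|+\|\sN S\psi_j\|+\|\sN D\psi_j\|\le C\|F\|_\HH$. It remains to take $G=-\sum_j\partial_{h_j}^*\psi_j$ and $F_0=(1-\Pi)F+\sum_jr_j(\psi_j)$.
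\end{proof}

For $\psi\in\cP$, let $M_t^*(\psi):=\psi(\eta_0)-\psi(\eta_t)-\int_0^t\cL^*\psi(\eta_s)ds$. For fixed $T$, the process $s\mapsto M_T^*-M^*_{T-s}$ is the martingale \eqref{ito} of the reversed process. So $M^*$ also extends to $\HH_1$. We have $M_t(\psi)+M_t^*(\psi)=2\int_0^tS\psi(\eta_s)ds$, which is the decomposition of \cite{LZ}.

Let $F=F_0-\cL G$ be as in Lemma \ref{l:dec}, and $\phi=S^{-1}F_0$. Choose $\psi_n\in\cP$ with $\psi_n\to\phi$ in $\HH_1$ and $S\psi_n\to F_0$ in $L^2$. In the limit we obtain
\begin{equation}\label{fb}
\int_0^tF(\eta_s)ds=M_t\big(\tfrac12\phi+G\big)+\tfrac12M_t^*(\phi)+G(\eta_0)-G(\eta_t).
\end{equation}
If $I<\infty$, this applies to $F=v_j$ and gives
\begin{equation}\label{diff}
\E|X_t|^2\le C(1+t).
\end{equation}

\section{Proofs of Theorem \ref{t:lin}(i) and Proposition \ref{p:coef}}\label{s:lin}

In this section and the next one, $I<\infty$.

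\subsection{The martingale approximation}

The following lemma is the step that replaces the sector condition.

\begin{lemma}\label{l:orth}
Let $G_n\in L^2(\pi)$ be such that
\[
\omega(r):=\sup_n\sup_{|y|\le r}\|T_yG_n-G_n\|_{L^{3/2}(\pi)}=o(r),\qquad r\to\infty.
\]
Suppose that for each $t$ the differences $G_n(\eta_0)-G_n(\eta_t)$ converge in mean square to $\cR_t$, and that $\E\cR_t^2\le Ct$. Then for every $\Theta\in\HH_1$, as $t\to\infty$,
\[
\E[\cR_tM_t(\Theta)]=o(t),\qquad\E[\cR_tM^*_t(\Theta)]=o(t).
\]
\end{lemma}

\begin{proof}
The second claim is the first one for the reversed process. To prove the first, we may assume by density that $\Theta\in\cP$. Then $M_t=M_t(\Theta)$ satisfies $\E M_t^4\le Ct^2$, by the Burkholder--Davis--Gundy inequality.

Let $r=\sqrt t\ge1$. Choose two points $x,y$ uniformly in the ball $O_r$ of radius $r$ about the origin, independently of each other and of the field. Denote the resulting probability and expectation by $\mathbf P$ and $\mathbf E$. Let $\cR^x_t$ be the analogue of $\cR_t$ for $\eta^x$. By homogeneity,
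\begin{equation}\label{split}
\E[\cR_tM_t]=\mathbf E[\cR_t^yM_t^x]+\mathbf E[(\cR^x_t-\cR_t^y)M^x_t].
\end{equation}
The flow preserves volume. Therefore, given the field, $X_s^x$ and $X_s^y$ are independent and have densities bounded by $|O_r|^{-1}$.

The first term in \eqref{split} is the expectation of the product of the averages of $\cR_t^\cdot$ and $M_t^\cdot$ over $O_r$. It is thus at most $Cr(\mathbf E[M^x_tM^y_t])^{1/2}$ in absolute value. By \eqref{far},
\[
\mathbf E[M_t^xM_t^y]\le C\int_0^t\big(\mathbf E\varrho(X^x_s-X_s^y)^2\big)^{1/2}ds.
\]
This is $o(t)$, because $\mathbf P[|X_s^x-X_s^y|\le K]\le(K/r)^d$ for all $s$ and $K$. So the first term is $o(t)$.

For the second term, fix $K\ge2$ and let $\Omega_K=\{X_t^x,X_t^y\in O_{Kr}\}$. By \eqref{diff}, $\mathbf P[\Omega_K^c]\le CK^{-2}$. H\"older's inequality with exponents $2,4,4$ bounds the contribution of $\Omega_K^c$ by $CtK^{-1/2}$. On $\Omega_K$, the density bound gives
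\[
\mathbf E\big[|G_n(\eta_t^x)-G_n(\eta_t^y)|^{3/2}1_{\Omega_K}\big]\le\frac1{|O_r|^2}\iint_{O_{Kr}^2}\|T_{x'}G_n-T_{y'}G_n\|_{L^{3/2}}^{3/2}dx'dy'\le K^{2d}\omega(2Kr)^{3/2}.
\]
The same bound holds at time $0$. Letting $n\to\infty$, we see that $(\cR_t^x-\cR_t^y)1_{\Omega_K}$ has $L^{3/2}(\mathbf P)$ norm at most $2K^{4d/3}\omega(2Kr)=o(r)$. The $L^3$ norm of $M_t^x$ is $O(r)$, so $\Omega_K$ contributes $o(t)$. We conclude by letting $t\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proposition}\label{p:kv}
Let $F\in\HH$. As $\lambda\downarrow0$, the functions $(\lambda-\cL)^{-1}F$ converge weakly in $\HH_1$ to some $\Theta_F$, with $\|\Theta_F\|_1\le C\|F\|_\HH$. Moreover,
\begin{equation}\label{kv}
\E\Big|\int_0^tF(\eta_s)ds-M_t(\Theta_F)\Big|^2=o(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Theta_\lambda=(\lambda-\cL)^{-1}F$. By Lemma \ref{l:dec}, it is enough to consider two cases. If $F=-\cL G$, then $\Theta_\lambda-G=-\lambda(\lambda-\cL)^{-1}G$, so that $\|\Theta_\lambda-G\|_1^2\le\lambda\|G\|^2$. The claims then hold with $\Theta_F=G$, by \eqref{ito}.

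Now suppose that $\|F\|_{-1}<\infty$, and let $\phi=S^{-1}F$. We start as in \cite{KV}. From
\[
\lambda\|\Theta_\lambda\|^2+\|\Theta_\lambda\|_1^2=\la F,\Theta_\lambda\ra\le\|F\|_{-1}\|\Theta_\lambda\|_1
\]
we get $\|\Theta_\lambda\|_1\le\|F\|_{-1}$ and $\cL\Theta_\lambda+F=\lambda\Theta_\lambda\to0$ in $L^2$. Let $\Theta$ be a weak limit point in $\HH_1$. By Mazur's lemma, there are convex combinations $G_n$ of the $\Theta_\lambda$ such that
\begin{equation}\label{mazur}
G_n\to\Theta\ \text{ in }\HH_1,\qquad\cL G_n\to-F\ \text{ in }L^2(\pi).
\end{equation}
Thus $(G_n)$ is Cauchy for $\cN$. For every $j$, Proposition \ref{p:eddy} gives
\[
\sup_n\|T_yG_n-G_n\|_{L^{3/2}}\le2\max_{n\le j}\|G_n\|+C(1+|y|)\sup_{n\ge j}\cN(G_n-G_j),
\]
so $\omega(r)=o(r)$. By \eqref{ito}, the differences $G_n(\eta_0)-G_n(\eta_t)$ converge to
\[
\cR_t=\int_0^tF(\eta_s)ds-M_t(\Theta)=M_t\big(\tfrac12\phi-\Theta\big)+\tfrac12M_t^*(\phi),
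\]
where the second equality is \eqref{fb} with $G=0$. In particular $\E\cR_t^2\le Ct$, and Lemma \ref{l:orth} yields
\[
\E\cR_t^2=\E\big[\cR_tM_t\big(\tfrac12\phi-\Theta\big)\big]+\tfrac12\E[\cR_tM^*_t(\phi)]=o(t).
\]
If $\Theta'$ is another limit point, then $2t\|\Theta-\Theta'\|_1^2=o(t)$. So the limit point is unique.
\end{proof}

\subsection{The effective coefficients}

Let $F,F'\in\HH$. By stationarity and \eqref{kv}, as $\lambda\downarrow0$,
\[
\la F,(\lambda-\cL)^{-1}F'\ra+\la F',(\lambda-\cL)^{-1}F\ra=\lambda^2\int_0^\infty e^{-\lambda t}\,\E\Big[\int_0^tF(\eta_s)ds\int_0^tF'(\eta_s)ds\Big]dt\to2\la\Theta_F,\Theta_{F'}\ra_1.
\]
Write $F'=F_0'-\cL G'$ and $\phi'=S^{-1}F_0'$. We apply this limit to the pair $F,F_0'$, and note that $\la F_0',(\lambda-\cL)^{-1}F\ra\to\la\phi',\Theta_F\ra_1$ by Proposition \ref{p:kv}. By ergodicity we also have $\la F,(\lambda-\cL)^{-1}(-\cL G')\ra\to\la F,G'\ra$. Hence $\fc(F,F')$ exists, and
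\begin{equation}\label{c}
\fc(F,F')=2\big\la\Theta_F,\Theta_{F_0'}-\tfrac12\phi'\big\ra_1+\la F,G'\ra,\qquad\fa(F,F')=2\la\Theta_F,\Theta_{F'}\ra_1.
\end{equation}
Both forms are bounded on $\HH$, and $\fa$ is non-negative.

For $F=\zeta\cdot v$, choose $G_n$ as in \eqref{mazur}. Then \eqref{nondeg} gives $|\zeta_j|=|\la W(h_j),F\ra|\le C\|\Theta_F\|_1$. Thus $[\fa(v_i,v_j)]$ is positive definite.

\subsection{Several particles}

By stationarity we take the initial time to be $0$. For the particle started at the macroscopic point $x$, set
\[
Z_s^\eps(F)=\eps\int_0^{s/\eps^2}F(\eta_r^{x/\eps})dr,\qquad M_s^\eps(\Theta)=\eps M^{x/\eps}_{s/\eps^2}(\Theta),\qquad Y_s^\eps(G)=\eps G(\eta^{x/\eps}_{s/\eps^2}),
\]
and define $M^{*\eps}$ in the same way. Thus $X_\eps^{0,x}=x+Z^\eps(v)$.

By the ergodic theorem, $[M^\eps(\Theta),M^\eps(\Theta')]_s\to2s\la\Theta,\Theta'\ra_1$ in probability, uniformly on $[0,T]$. By the martingale central limit theorem, $M^\eps$ converges in law to a family of Brownian motions $\beta(\Theta)$ with these brackets. The same argument for the reversed process shows that $M^{*\eps}(\Theta)$ is tight. For $G\in\Dom(\cL)$, the variable $\sup_{r\le1}|G(\eta_r)|$ is square integrable, so $Y^\eps(G)\to0$ uniformly in probability. Hence $Z^\eps(F)$ is tight, by \eqref{fb}. Together with \eqref{kv}, this gives
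\begin{equation}\label{unif}
\sup_{s\le T}|Z_s^\eps(F)-M_s^\eps(\Theta_F)|\to0\quad\text{in probability}.
\end{equation}
By \eqref{c}, we may take $B(F)=\beta(\Theta_F)$. Theorem \ref{t:lin}(i) and Proposition \ref{p:coef} now follow from the next lemma, whose proof is the concatenation argument of \cite{GKR}.

\begin{lemma}\label{l:many}
For distinct $x_1,\dots,x_N$ and any finite set of $\Theta\in\HH_1$, the martingales $M^\eps(\Theta)$ of the $N$ particles converge jointly in law to independent copies $\beta^1,\dots,\beta^N$ of $\beta$.
\end{lemma}

\begin{proof}
Add $\Theta_{v_1},\dots,\Theta_{v_d}$ to the set. Fix a small $\delta>0$, and let $\tau$ be the first time at which two of the $X_\eps^{0,x_j}$ are within distance $\delta$. For $\Theta,\Theta'\in\cP$, \eqref{far} shows that the bracket between two different particles, stopped at $\tau\wedge T$, has expected total variation at most $C\sup_{|z|\ge\delta/\eps}\varrho(z)\to0$. By density and the Kunita--Watanabe inequality, it tends to zero for all $\Theta,\Theta'\in\HH_1$.

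After time $\tau$, continue the martingales with the increments of $N$ independent copies of $\beta$, independent of the field. All brackets of the new martingales converge to those of $(\beta^1,\dots,\beta^N)$, so the new martingales converge in law to this family. They agree with the old ones on $\{\tau>T\}$. By \eqref{unif},
\[
\limsup_{\eps\to0}\PP[\tau\le T]\le\PP\Big[\min_{i\ne j}\min_{s\le T}|x_i+\beta^i_s(\Theta_v)-x_j-\beta_s^j(\Theta_v)|\le2\delta\Big].
\]
A non-degenerate Brownian motion in dimension $d\ge2$ does not hit points, so the right side vanishes as $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:semi}}\label{s:semi}

Without a gap, the corrector $\Theta_F$ need not be a function in $L^2(\pi)$, and the perturbed test functions of \cite{GKR} are not available. We show instead that the drivers of \eqref{Ueps} converge as rough paths. The use of forward and backward martingales for this purpose is due to \cite{DOP}. We again take $t=0$.

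\subsection{Convergence of the drivers}

We write $z_{s,t}=z_t-z_s$. For a two-parameter function $\Xi$, let $\|\Xi\|_{p\text{-var}}$ be the supremum of $(\sum_i|\Xi_{t_i,t_{i+1}}|^p)^{1/p}$ over the partitions of $[0,T]$. For a path, the norm is applied to its increments. Let $p\in(2,3)$, let $M$ be a continuous square integrable martingale and $z$ a continuous adapted process. Then
\begin{equation}\label{fz}
\E\|M\|_{p\text{-var}}^2\le C\,\E[M]_T,\qquad\E\Big\|\int_s^tz_{s,r}dM_r\Big\|_{p/2\text{-var}}\le C\big(\E\|z\|^2_{p\text{-var}}\big)^{1/2}\big(\E[M]_T\big)^{1/2}.
\end{equation}
The first bound is L\'epingle's inequality, and the second is a case of \cite[Theorem 1.1]{FZ}.

To a pair $(F,\kappa)\in\HH\times L^2(\pi)$, of norm $\mathsf n=\|F\|_\HH+\|\kappa\|$, we attach the path
\[
z_s=Z_s^\eps(F)+\Lambda_s,\qquad\Lambda_s=\int_0^s\kappa(\eta^{x/\eps}_{r/\eps^2})dr.
\]
Primes refer to a second such pair. By \eqref{fb}, up to an additive constant,
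\begin{equation}\label{zdec}
z'=M+M^*-Y+\Lambda',\qquad M=M^\eps\big(\tfrac12\phi'+G'\big),\quad M^*=\tfrac12M^{*\eps}(\phi'),\quad Y=Y^\eps(G').
\end{equation}
The path $z$ is absolutely continuous. Its pathwise integrals against $M$ and $M^*$ therefore agree with the forward and backward It\^o integrals.

\begin{lemma}\label{l:pvar}
Uniformly in $\eps\le1$,
\[
\E\|z\|_{p\text{-var}}^2\le C\mathsf n^2,\qquad\E\Big\|\int_s^tz_{s,r}dz'_r\Big\|_{p/2\text{-var}}\le C\mathsf n\mathsf n'.
\]
\end{lemma}

\begin{proof}
Cover $[0,T]$ by $O(\eps^{-2})$ consecutive blocks of length $\eps^2$. Let $b_i$ be the sum of the supremum norm and the $p$-variation of $Y$ on the $i$-th block, and $c_i$ the total variation of $z$ there. By \eqref{ito}, \eqref{fz} and Lemma \ref{l:dec},
\[
\E\sum_ib_i^2\le C\mathsf n'^2,\qquad\E\sum_ic_i^2\le C\mathsf n^2.
\]
In any partition, each block contains at most two left endpoints and two right endpoints of intervals that do not lie within a single block. Treating these intervals separately from the others, we find
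\[
\|Y\|_{p\text{-var}}^2\le C\sum_ib_i^2,\qquad\|z_{s,t}Y_t\|_{p/2\text{-var}}\le\sum_ib_ic_i+C\|z\|_{p\text{-var}}\Big(\sum_ib_i^2\Big)^{1/2}.
\]
The first claim of the lemma now follows from \eqref{zdec} and \eqref{fz}, applied in both directions of time.

For the second claim we take the four terms of \eqref{zdec} in turn. The integral against $M$ is bounded by \eqref{fz}. For $M^*$, write
\[
\int_s^tz_{s,r}dM_r^*=z_{s,t}M^*_{s,t}-\int_s^tz_{r,t}dM_r^*.
\]
The product is controlled by the $p$-variations of its factors. The last integral is of the form \eqref{fz} for the reversed process. For $Y$, write
\begin{equation}\label{parts}
\int_s^tz_{s,r}dY_r=z_{s,t}Y_t-\int_s^t\big(G'(F+\eps\kappa)\big)(\eta^{x/\eps}_{r/\eps^2})dr.
\end{equation}
The first term was bounded above, and the second has expected total variation at most $C\mathsf n\mathsf n'$. Finally, the integral against $\Lambda'$ is controlled by $\|z\|_{p\text{-var}}\|\Lambda'\|_{1\text{-var}}$.
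\end{proof}

\begin{lemma}\label{l:area}
Let $\bar z_s=B_s(F)+s\int\kappa\,d\pi$. In the uniform topology,
\[
\Big(z_s,\ \int_0^sz_rdz'_r\Big)\ \Longrightarrow\ \Big(\bar z_s,\ \int_0^s\bar z_rd\bar z_r'+s\,\fc(F,F')\Big),
\]
with an It\^o integral on the right. The convergence is joint for finitely many pairs and finitely many distinct particles, and different particles give independent limits.
\end{lemma}

\begin{proof}
By Lemma \ref{l:many}, \eqref{unif} and the ergodic theorem, we have jointly
\[
z\Rightarrow\bar z,\quad M\Rightarrow\beta\big(\tfrac12\phi'+G'\big),\quad M^*=Z^\eps(F_0')-\tfrac12M^\eps(\phi')\Rightarrow\beta\big(\Theta_{F'_0}-\tfrac12\phi'\big),\quad\Lambda'_s\to s\int\kappa'd\pi.
\]
Take a partition of mesh $\delta$. The difference between $\int z\,dM$ and its left point Riemann sum is a local martingale with bracket at most $\sup_{|s-r|\le\delta}|z_{r,s}|^2[M]_T$. As $z$ and $[M]_T$ are tight, this difference tends to zero uniformly in probability when $\delta\to0$, uniformly in $\eps$. Reversing time, we get the same for $\int z\,dM^*$ and its right point sums. The analogous statement for $\int z\,d\Lambda'$ holds pathwise.

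We may thus let $\eps\to0$ in the Riemann sums, and then $\delta\to0$. Since $\Theta_{F'}=\Theta_{F_0'}+G'$, the three limits add up to $\int_0^s\bar z\,d\bar z'$, plus the covariation $2s\la\Theta_F,\Theta_{F_0'}-\frac12\phi'\ra_1$ that comes from the right point sums. By \eqref{parts} and the ergodic theorem, $-\int_0^sz\,dY\to s\la F,G'\ra$. By \eqref{c}, the total correction is $s\,\fc(F,F')$.
\end{proof}

\subsection{Periodic nonlinearities}

Suppose first that $f$ and $g$ are periodic in $y=(t,x,u)$. Choose $2<p<\theta<3$ with $m>\theta+(1+d+\nu)/2$. By Parseval's identity and the Cauchy--Schwarz inequality, the Fourier coefficients satisfy $\sum_l(1+|l|)^\theta(\|\hat f_l\|_\HH+\|\hat g_l\|)<\infty$. Therefore \eqref{char} and \eqref{Ueps} form a system
\begin{equation}\label{rde}
dy=\sum_{i\ge1}\Phi_i(y)\,dz^i,\qquad y=(s,X,U).
\end{equation}
Here the $\Phi_i$ are smooth vector fields of $C^\theta$ norm at most one, and the $z^i$ are attached to pairs $(F_i,\kappa_i)$ with $\sum_i\mathsf n_i<\infty$. The time variable corresponds to the pair $(0,1)$, and $X$ to the pairs $(v_j,0)$. The series also shows that $f$ and $g$ are Lipschitz in $y$ with an integrable constant, so \eqref{Ueps} is well posed.

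View $z=(z^i)$ as a path in $\ell^1(\mathbb N)$, and $\mathbb Z^{ij}_{s,t}=\int_s^tz^i_{s,r}dz^j_r$ as an element of $\ell^1(\mathbb N^2)$. Let $\mathscr R$ be the completion of the absolutely continuous paths starting at zero in the metric $\|z-\tilde z\|_{p\text{-var}}+\|\mathbb Z-\tilde{\mathbb Z}\|_{p/2\text{-var}}$. We claim that $(z,\mathbb Z)$ converges in law in $\mathscr R$ to the limit given by Lemma \ref{l:area}, jointly for the $N$ particles. For finitely many coordinates this follows from that lemma, from Lemma \ref{l:pvar} with an exponent in $(2,p)$, and from interpolation between the uniform and the variation norms. By Lemma \ref{l:pvar}, discarding the coordinates $i>j$ changes $(z,\mathbb Z)$ by a distance of mean at most $C\sum_{i>j}\mathsf n_i$, uniformly in $\eps$. By lower semicontinuity the same bound holds for the limit, and the claim follows.

We now use Lyons' continuity theorem \cite[Theorem 5.3]{LCL}. For vector fields of class $C^\theta_b$ with $\theta>p$, it says that the solution of \eqref{rde} extends to a continuous function of the initial point and of the driver in $\mathscr R$. Time reversal is continuous on $\mathscr R$, so the same holds for the terminal value problem. By continuity, the forward and backward solution maps are inverse to each other for every driver in $\mathscr R$. The path $s\mapsto u_\eps(s,X_\eps^{0,x}(s))$ is the last component of the backward solution from $(T,X^{0,x}_\eps(T),u_0(X^{0,x}_\eps(T)))$. Thus
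\begin{equation}\label{triple}
\Big(X_\eps^{0,x},\ \ \fs^{0,x}_{\cdot,\eps},\ \ s\mapsto u_\eps(s,X_\eps^{0,x}(s))\Big)
\end{equation}
is a continuous function of $(z,\mathbb Z)$, and converges in law.

It remains to identify the limit. If only the coordinates $i\le j$ are kept, the limiting driver is a finite dimensional Brownian rough path with a linear shift in the second level. The solution of \eqref{rde} is then, for each initial point, the solution of the It\^o equation
\[
dy=\sum_{i\le j}\Phi_i(y)d\bar z^i+\sum_{i,i'\le j}\fc(F_i,F_{i'})(\Phi_i\cdot\nabla)\Phi_{i'}(y)\,ds,
\]
see \cite[Theorem 9.1]{FH} and \cite[Section 2]{DOP}. As $j\to\infty$, the coefficients converge uniformly, with uniform Lipschitz bounds, to those of \eqref{sde}--\eqref{b}. The truncated drivers converge in $\mathscr R$ in probability. So the limiting flow is that of \eqref{sde}, and the last component of \eqref{triple} converges to $s\mapsto\fs_s^{0,x}(\mathscr U(0,x))$. This proves both parts of the theorem in the periodic case.

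\subsection{Removing the periodicity}

For general $f,g$, choose periodic $f^K,g^K$ that satisfy (F) and agree with $f,g$ on the cube $[-K,K]^{1+d+\nu}$, with $K>T$. This shows that \eqref{Ueps} is locally well posed. It is globally well posed because $\sup_y(|f|+|g|)\in L^1(\pi)$.

Fix $R$, and restrict the flow in \eqref{triple} to $|u|\le R$. Consider the event that all components of \eqref{triple} stay in the open cube. This event is the same for $(f,g)$ and for $(f^K,g^K)$, and on it the two triples coincide. The same is true for the limit equations, by pathwise uniqueness and the continuity of the flows in $u$. For \eqref{sde}, the probability of the event tends to one as $K\to\infty$, since all the paths involved are almost surely bounded. The event is open. By the periodic case, the lower limit of its probability as $\eps\to0$ is therefore at least its probability for \eqref{sde}. Letting $\eps\to0$ and then $K\to\infty$, for the $N$ particles at once, completes the proof of Theorem \ref{t:semi}.\qed

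\section{Proofs of Theorems \ref{t:lin}(ii) and \ref{t:sharp}}\label{s:conv}

Here we do not assume that $I<\infty$ unless this is stated. We test a resolvent equation against polynomials of low degree, as in the superdiffusive bounds of \cite{KO02,TV}. Proposition \ref{p:eddy} plays the role that molecular diffusion has there. Working with characteristic functions, instead of variances, gives escape in probability. For centered $F\in L^2(\pi)$, put
\[
\chi_\eps(F):=\int_0^\infty e^{-s}\,\E e^{iZ_s^\eps(F)}ds.
\]

\begin{lemma}\label{l:test}
If $\chi_\eps(F)$ does not tend to zero, then for every $n$ there is $C$ such that
\[
|\la F,G\ra|\le C\big(\|G\|_1+\|AG\|_\HH\big)\quad\text{for all }G\in\cP\text{ of degree at most }n.
\]
\end{lemma}

\begin{proof}
Let $\Psi_\eps(w)=\int_0^\infty e^{-s}\,\E[e^{iZ_s^\eps(F)}\mid\eta_0=w]\,ds$. Then $|\Psi_\eps|\le1$, and its mean is $\chi_\eps(F)$. By the Feynman--Kac formula, $\Psi_\eps\in\Dom(\cL)$ and
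\begin{equation}\label{fk}
(\eps^2-\cL)\Psi_\eps=\eps^2+i\eps F\Psi_\eps.
\end{equation}
Taking the real part of the inner product with $\Psi_\eps$, we get $\|\Psi_\eps\|_1\le\eps$. Also, \eqref{fk} gives $\|\cL\Psi_\eps\|\le C\eps$. So $\cN(\Psi_\eps)\le C\eps$.

Choose a sequence along which $\chi_\eps(F)\to\chi\ne0$. By \eqref{eddy}, every weak-$*$ limit point of $\Psi_\eps$ in $L^\infty(\pi)$ is shift invariant, and hence equal to $\chi$. Testing \eqref{fk} with $G$ and dividing by $\eps$, we obtain
\[
|\chi|\,|\la F,G\ra|\le\limsup\eps^{-1}|\la\Psi_\eps,SG+AG\ra|.
\]
The function $AG$ is centered and of degree at most $n+1$, so the claim follows from \eqref{dual}.
\end{proof}

Define
\[
\|F\|_\flat^2=\la F,(S+|D|^2)^{-1}F\ra,\qquad J(\rho)=\int\frac{d\mu}{\rho+\alpha+|k|^2}.
\]
On centered functions of bounded degree, $\|F\|_\HH$ is equivalent to $\|F\|+\|F\|_\flat$. By incompressibility, $A=A_+-A_+^*$, where $A_+=\sum_l\partial^*_{\gamma_l}D_l$.

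\begin{lemma}\label{l:kernel}
If $G\in\cP$ lies in the $n$-th chaos, $n\ge1$, then
\[
\|A_+G\|_\flat^2\le2(n+1)\la G,|D|^2J(S+|D|^2)G\ra.
\]
\end{lemma}

\begin{proof}
Let $\xi=k_1+\dots+k_n$ and $a=\alpha_1+\dots+\alpha_n$. The kernel of $A_+G$ is $\sqrt{n+1}$ times the symmetrization of $i\Gamma(k)\xi\otimes G_n$, where $(k,\alpha)$ is the new variable. Symmetrization does not increase a norm with a symmetric weight. Since $\Gamma(k)\xi=\Gamma(k)(\xi+k)$ and $k\wedge\xi=(k+\xi)\wedge\xi$, we have
\[
|\Gamma(k)\xi|\le|\xi|,\qquad|\Gamma(k)\xi|\le|\xi+k|,\qquad|\Gamma(k)\xi||k|=|k\wedge\xi|\le|\xi||\xi+k|.
\]
These three bounds give
\[
\frac{|\Gamma(k)\xi|^2}{a+\alpha+|\xi+k|^2}\le\frac{2|\xi|^2}{a+|\xi|^2+\alpha+|k|^2}.
\]
Integrating in $(k,\alpha)$ proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{t:lin}(ii)}

Write $\lambda=\alpha+|k|^2$ and $\tilde J=1+J$. For $G=W(h)$ with $h\in H_0$ we have $AG=A_+G$, so Lemma \ref{l:kernel} gives
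\[
\|G\|_1^2+\|AG\|_\HH^2\le C\int\lambda\tilde J(\lambda)|h|^2d\mu.
\]
Suppose that $\chi_\eps(\zeta\cdot v)$ does not tend to zero for some $\zeta\in\R^d$. Apply Lemma \ref{l:test} with $h=1_{1/j\le\lambda\le j}\,\Gamma(k)\zeta/(\lambda\tilde J(\lambda))$, and let $j\to\infty$. This yields
\begin{equation}\label{fin}
\int\frac{|\Gamma(k)\zeta|^2}{\lambda\tilde J(\lambda)}d\mu<\infty.
\end{equation}
The vectors $\zeta$ that satisfy \eqref{fin} form a linear subspace. We claim that it is a proper one.

Otherwise, summing over a basis gives $\int(\lambda\tilde J(\lambda))^{-1}d\mu<\infty$. Choose $\lambda_0>0$ so that the part of this integral over $\{\lambda\le\lambda_0\}$ is at most $1/2$. For positive $\lambda,\lambda',\rho$ we have $\lambda/(\lambda+\lambda')\le(\rho+\lambda)/(\rho+\lambda')$, and therefore $\lambda\tilde J(\lambda)\le(\rho+\lambda)\tilde J(\rho)$. It follows that
\[
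J(\rho)=\int\frac{d\mu}{\rho+\lambda}\le\frac1{\lambda_0}\int d\mu+\tilde J(\rho)\int_{\lambda\le\lambda_0}\frac{d\mu}{\lambda\tilde J(\lambda)}\le C+\frac12J(\rho).
\]
So $J$ is bounded, which contradicts $J(0+)=I=\infty$.

Thus $\chi_\eps(\zeta\cdot v)\to0$ for almost every $\zeta$. Integrating against the standard Gaussian density, we obtain
\[
\int_0^\infty e^{-s}\,\E\exp\big(-\tfrac12|X^{0,0}_\eps(s)|^2\big)ds\to0.
\]
Since $X_\eps^{t,x}(T)-x$ has the law of $X_\eps^{0,0}(T-t)$, the theorem follows.\qed

\subsection*{Proof of Theorem \ref{t:sharp}}

Now $J\le I<\infty$. Let $\|G\|_\sharp^2=\|G\|_1^2+\|DG\|^2$, which is the norm dual to $\|\cdot\|_\flat$. Lemma \ref{l:kernel} gives $|\la A_+G,G'\ra|\le C\|G\|_\sharp\|G'\|_\sharp$ for $G,G'\in\cP$ of bounded degree. The same bound then holds for $A=A_+-A_+^*$. Together with \eqref{number}, this shows that $\|AG\|_\HH\le C_n\|G\|_\sharp$ for $G$ of degree at most $n$.

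Let $n$ be the degree of $F$. If $\chi_\eps(\zeta F)$ does not tend to zero for some $\zeta\ne0$, then Lemma \ref{l:test} gives $|\la F,G\ra|\le C\|G\|_\sharp$ for all such $G$. Then $\|F\|_\flat<\infty$ and $F\in\HH$, contrary to the assumption. Hence $\chi_\eps(\zeta F)\to0$ for all $\zeta\ne0$. As before, $\int_0^T\PP[|Z_s^\eps(F)|\le K]ds\to0$ for every $K$. Finally, $u_\eps(t,x)$ has the law of $u_0(X_\eps^{0,x}(T-t))-Z_{T-t}^\eps(F)$, and the first term is tight, uniformly in $t\in[0,T]$, by \eqref{diff}.\qed

\end{document}
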